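\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}

\newcommand{\sA}{\mathsf{A}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\eu}{\mathsf{eu}}
\newcommand{\kz}{\mathtt{KZ}}
\newcommand{\reg}{_{\mathrm{reg}}}
\newcommand{\tor}{_{\mathrm{tor}}}
\newcommand{\opp}{\mathrm{opp}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\BC}{\mathbf{C}}
\newcommand{\BZ}{\mathbf{Z}}
\newcommand{\Go}{\mathfrak{o}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\iso}{\stackrel{\sim}{\to}}
\newcommand{\mMod}{\text{\rm -mod}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mon}{Mon}
\DeclareMathOperator{\ad}{ad}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
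\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title[On the Knizhnik-Zamolodchikov functor]{On the Knizhnik-Zamolodchikov functor for rational Cherednik algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ginzburg, Guay, Opdam and Rouquier on
the category $\CO$ of a rational Cherednik algebra: the Knizhnik-Zamolodchikov
functor identifies $\CO/\CO\tor$ with the category of finite-dimensional modules
over the Hecke algebra, and it is bijective on morphisms with projective target.
The first assertion is reduced to a computation with Laurent series in one
variable, the second to counting equations and unknowns in a linear system.
The proof covers all complex reflection groups and all parameters. It needs no
deformation, highest weight theory or duality, and no information on the
dimension of the Hecke algebra.
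\end{abstract}

\maketitle
{\footnotesize\tableofcontents}

\section{Introduction}

Let $W\subset\GL(V)$ be a finite complex reflection group, $\sA$ one of its
rational Cherednik algebras, and $\CH$ the corresponding Hecke algebra. Away from
the reflecting hyperplanes, a module in the category $\CO$ of $\sA$ is a vector
bundle with a flat connection. Taking monodromy gives the
Knizhnik-Zamolodchikov functor $\kz$. The main theorem of Ginzburg, Guay, Opdam and
Rouquier \cite[Theorems 5.13--5.16]{GGOR} has three parts. The functor $\kz$ takes
values in $\CH$-modules; it induces an equivalence $\CO/\CO\tor\iso\CH\mMod$; and
it is bijective on $\Hom(M,Q)$ whenever $Q$ is projective. The last two parts are
proved there under the hypothesis $\dim\CH=|W|$, which has since been
established using the classification, cf.\ \cite{Et2}.

\smallskip
In \cite{GGOR}, each part has its own machinery. The Hecke relations are obtained
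by deforming $\CO$ over a complete local ring until it becomes semi-simple. The
equivalence comes from a dimension count, based on the highest weight structure
and its reciprocity formulas. The statement on projectives, known as the double
centralizer property, uses two dualities and the theory of tilting modules.

Later work approached the first two parts locally. Etingof \cite[\S 3]{Et1}
checks the Hecke relations by reduction to rank one. Losev \cite{Lo} proves that
$\kz$ is essentially surjective with no hypothesis on $\CH$; related arguments are
due to Wilcox \cite{Wi}, and Thompson \cite{Th} treats actions on varieties.
Losev extends a connection across each hyperplane and intersects the extensions.
For this he uses the isomorphisms of Bezrukavnikov and Etingof \cite{BeEt}, the
rank one case of the theorem, and a finiteness theorem for local cohomology.

\smallskip
The proof given here takes three things for granted: the
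Poincar\'e-Birkhoff-Witt theorem, the Dunkl embedding, and Deligne's theory of
regular connections. All three are also quoted in \cite{GGOR} and \cite{Lo}. They
are stated in \S\ref{basic} and \S\ref{deligne}. No result of the papers discussed
above is assumed.

In \S\ref{sectionproj}, we prove the double centralizer property in its algebraic
form. If it failed, a certain non-zero power series would be killed, together with
all its polynomial multiples, by an operator which kills no non-zero polynomial.
But some multiple of the series has a long gap, and the part before the gap is
then a polynomial killed by the operator. The gap is produced by the classical
count behind Pad\'e approximation. We do not know of an earlier use of this
argument for category $\CO$.

In \S\ref{sectionHecke}, we prove that a regular connection comes from $\CO$ if and
only if its monodromy satisfies the Hecke relations (Theorem \ref{image}). The
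plan of extending and intersecting is that of Losev and Wilcox. The simplification
is that everything is read off one formula: in a suitable frame, the Dunkl operator
normal to a hyperplane is a weighted shift. The Hecke relation says exactly that a
long product of its weights vanishes, and this yields both implications, with no
special treatment of resonant parameters. The finiteness properties of the
intersection then follow by bounding orders of poles. The theorem is assembled in
\S\ref{main}.

\section{Rational Cherednik algebras}

\subsection{Basic definitions}\label{basic}

\subsubsection{}
We work over $\BC$, with the conventions of \cite[\S 3.1]{GGOR}. Put
$n=\dim V\ge 1$ and write $\CA$ for the set of reflecting hyperplanes. The
pointwise stabilizer $W_H$ of $H\in\CA$ is cyclic, of order $e_H$. Fix an equation
$\alpha_H\in V^*$ of $H$, and an eigenvector $v_H\in V$ of $W_H$ with
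$\alpha_H(v_H)=1$.

The parameters are complex numbers $k_{H,j}$, for $H\in\CA$ and $j\in\BZ/e_H\BZ$,
with $k_{wH,j}=k_{H,j}$ and $k_{H,0}=0$. Let
$\varepsilon_{H,j}\in\BC W_H$ be the idempotent of the character $\det^{-j}$, and put
$$a_H=e_H\sum_j k_{H,j}\,\varepsilon_{H,j},\qquad
\gamma_H=e_H\sum_j(k_{H,j+1}-k_{H,j})\,\varepsilon_{H,j}.$$
The coefficient of $1$ in $\gamma_H$ is zero, so we may write
$\gamma_H=\sum_{s\in W_H-\{1\}}\kappa_s s$.

The algebra $\sA$ is the quotient of $T(V\oplus V^*)\rtimes W$ in which the
elements of $V$ commute, the elements of $V^*$ commute, and
\begin{equation}\label{relation}
[\xi,x]=x(\xi)+\sum_{H\in\CA}\alpha_H(\xi)\,x(v_H)\,\gamma_H
\qquad(\xi\in V,\ x\in V^*).
\end{equation}
Put $\sP=S(V^*)$ and $\sS=S(V)=\bigoplus_{j\ge0}\sS^j$. Let
$\delta=\prod_H\alpha_H$, let $V\reg=\{\delta\ne0\}$ and
$\sP\reg=\sP[\delta^{-1}]$. We fix a point $v_0\in V\reg$.

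\subsubsection{}
We use two facts about $\sA$, cf.\ \cite[Theorem 1.3 and Proposition 4.5]{EtGi}
and \cite{DuOp}.
\begin{itemize}
\item Multiplication $\sP\otimes\BC W\otimes\sS\to\sA$ is bijective.
\item The algebra $\sA$ embeds in $\sA\reg:=\CD(V\reg)\rtimes W$, by the identity
on $\sP$ and $W$, and by the Dunkl operators
\begin{equation}\label{dunkl}
\xi=\partial_\xi+\sum_{H\in\CA}\frac{\alpha_H(\xi)}{\alpha_H}\,a_H
\qquad(\xi\in V).
\end{equation}
\end{itemize}
Taking symbols, we see that $\sA\reg=\sP\reg\otimes\BC W\otimes\sS$, the order of a
differential operator being its degree in $\sS$. So the localisation
$M\reg:=\sA\reg\otimes_\sA M$ of an $\sA$-module $M$ equals $\sP\reg\otimes_\sP M$.

\subsection{Category $\CO$}

\subsubsection{}\label{induced}
The category $\CO$ consists of the finitely generated $\sA$-modules in which every
vector is killed by $\sS^{>m}$ for some $m$. It contains the free $\sP$-modules
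$$\Delta_m=\sA/\sA\sS^{>m}=\sP\otimes\BC W\otimes\sS^{\le m}\qquad(m\ge0).$$
Indeed, if $V^*$, $W$, $V$ are given degrees $1$, $0$, $-1$, then the grading of
$\Delta_m$ is bounded below. Every object of $\CO$ is a quotient of some
$\Delta_m^{\oplus r}$. Thus objects of $\CO$ are finitely generated over $\sP$, and
$\CO$ is abelian. The objects with $M\reg=0$ form a Serre subcategory $\CO\tor$.

The left ideals $\sA\sS^{>j}$ give a finite filtration of $\Delta_m$. Its
successive quotients have the form $\Delta(E)=\sP\otimes E$, where $E$ is a
finite-dimensional $W$-stable subspace killed by $V$.

\subsubsection{}
The next lemma, a short form of \cite[\S 2.4]{GGOR}, serves only for the
reformulations in Corollary \ref{reformulation}.

\begin{lemma}\label{progenerator}
The category $\CO$ has a progenerator, and is equivalent to the category of
finite-dimensional modules over a finite-dimensional algebra.
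\end{lemma}

\begin{proof}
By \eqref{dunkl}, the Euler vector field is the element
$\eu=\sum_i x_i\xi_i-\sum_H a_H$ of $\sA$, where $(x_i)$ and $(\xi_i)$ are dual
bases. Let $\Omega$ be the set of eigenvalues of the central element $-\sum_H a_H$
on $\BC W$. By \S\ref{induced}, any $M\in\CO$ is the direct sum of
finite-dimensional generalized eigenspaces $M_\lambda$ of $\eu$, with
$\lambda\in\Omega+\BZ_{\ge0}$. The functor
$F(M)=\bigoplus_{\lambda\in\Omega}M_\lambda$ is exact. It kills no non-zero
object, since $F(M)$ contains all vectors killed by $V$. In particular, objects
have finite length.

As $VM_\lambda\subset M_{\lambda-1}$, there is an $m$ such that $\sS^{>m}F(M)=0$
for all $M$. Now $\Hom(\Delta_m,M)$ is the $\eu$-stable space of vectors killed by
$\sS^{>m}$. So $F$ is a direct summand of $\Hom(\Delta_m,-)$, and is represented
by a direct summand $X$ of $\Delta_m$. This $X$ is a progenerator, and
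$\End(X)=F(X)$ is finite-dimensional.
\end{proof}

\begin{rem}
In \cite{GGOR}, finite generation is replaced by the requirement that $M$ be a sum
of finite-dimensional spaces $M_\lambda$. The category is the same: for such an
$M$, the quotient $M/\sA F(M)$ has no non-zero vector killed by $V$, hence is zero.
\end{rem}

\section{Projectives and localisation}\label{sectionproj}

\subsection{Two-sided ideals}
Iterated commutators with an invariant turn polynomials on $V$ into polynomials on
$V^*$. This device is familiar from Berest's formula for the integrals of
Calogero-Moser systems \cite{Be}.

\begin{lemma}\label{ideal}
For any $c\ge1$, the ideal $\sA\delta^c\sA$ contains a non-zero homogeneous
element of $\sS$.
\end{lemma}

\begin{proof}
For $x\in V^*$, let $\partial_x$ be the derivation of $\sS$ with
$\partial_x\xi=x(\xi)$. For $g\in\sS$, we have
$$[g,x]=\partial_xg+\sum_{H}\ \sum_{s\in W_H-\{1\}}
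\frac{\kappa_s\,x(v_H)}{1-\det s}\cdot\frac{g-s(g)}{v_H}\,s,$$
because both sides are derivations $\sS\to\sA$ in $g$, and they agree on $V$ by
\eqref{relation}.

Take the invariant $g=\prod_{w\in W}w(v_0)$. Then $[g,x]=\partial_xg$ and
$(\ad g)^2x=0$. With $N=c|\CA|$, the Leibniz rule gives
$$(\ad g)^N(\delta^c)=N!\,\prod_H(\partial_{\alpha_H}g)^c .$$
This element is homogeneous and lies in $\sS\cap\sA\delta^c\sA$. No factor
$w(v_0)$ lies in $H$, so $g$ has degree $|W|$ in the variable $v_H$ of
$\sS=S(H)[v_H]$. Hence $\partial_{\alpha_H}g=dg/dv_H\neq0$.
\end{proof}

\subsection{Series of polar parts}

\subsubsection{}
Consider the $(\sA,\sS)$-bimodule
$$\Pi=\varprojlim_m\ (\Delta_m)\reg/\Delta_m
=\prod_{j\ge0}\ (\sP\reg/\sP)\otimes\BC W\otimes\sS^j .$$
We refer to $j$ as the degree. The left action of $\sP$ is on the first tensor
factor, and the right action of $\sS$ is on the last. About the left action of a
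non-zero $f\in\sS^d$ we need two observations.
\begin{itemize}
\item[(a)] If $u\in\Pi$ has components only in degrees $>m$, then so does $fu$.
\item[(b)] If $u\ne0$ has components only in degrees $\le m$, then $fu\ne0$, and
$fu$ has components only in degrees $\le m+d$.
\end{itemize}
For (a), note that the projection $\Pi\to(\Delta_m)\reg/\Delta_m$ is
$\sA$-linear. For (b), note that the finite sums form the submodule $\sA\reg/\sA$,
in which
$$f\cdot(\varphi\otimes w\otimes y)=\varphi\otimes w\otimes w^{-1}(f)\,y
+\text{terms of lower degree}.$$
Since $\sS$ is a domain, the map induced by $f$ on highest components is injective.

\subsubsection{}
The following is the key step.

\begin{prop}\label{gap}
No non-zero $\sA$-submodule of $\Pi$ is killed by a power of $\delta$.
\end{prop}

\begin{proof}
Suppose $U$ is such a submodule. By Lemma \ref{ideal}, $fU=0$ for some non-zero
$f\in\sS^d$. Since $\delta$ is a product of linear forms, there are a non-zero
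$u\in U$ and $H\in\CA$ with $\alpha_Hu=0$.

Let $K$ be the domain $\sP/\alpha_H\sP$. The kernel of $\alpha_H$ on
$\sP\reg/\sP$ is $\alpha_H^{-1}\sP/\sP\simeq K$. So we may view $u$ as a
$|W|$-tuple of formal power series in $n$ variables over $K$. Then $\sP u\sS$ spans
the set of multiples $hu$, where $h\in K\otimes\sS$ is a polynomial in these
variables. All these multiples are killed by $f$, because $\sP u\subset U$ and the
right action of $\sS$ commutes with $f$.

Let $l$ be the lowest degree occurring in $u$. We look for a non-zero
$h\in K\otimes\sS^{\le m-l}$ such that
$$hu\ \text{ has no component in degrees }\ m+1,\ldots,m+d .$$
This is a homogeneous linear system over $K$. The number of unknowns,
$\dim\sS^{\le m-l}$, grows like $m^n/n!$. The number of equations,
$|W|\sum_{j=m+1}^{m+d}\dim\sS^{j}$, is $O(m^{n-1})$. So a non-zero solution $h$
exists for $m$ large.

Write $hu=u'+u''$, with $u'$ in degrees $\le m$ and $u''$ in degrees $>m+d$. We
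have $u'\ne0$, since the product of the lowest components of $h$ and $u$ is
non-zero and has degree $\le m$. By (b), $fu'$ is non-zero and lies in degrees
$\le m+d$. By (a), $fu''$ lies in degrees $>m+d$. Hence $f(hu)\ne0$, a
contradiction.
\end{proof}

\subsection{Morphisms to a projective}

\begin{thm}\label{saturated}
Let $M,Q\in\CO$, with $Q$ projective. Then localisation gives an isomorphism
$$\Hom_\sA(M,Q)\iso\Hom_{\sA\reg}(M\reg,Q\reg).$$
\end{thm}

\begin{proof}
Choose a surjection $\Delta_{m_0}^{\oplus r}\to Q$ and a section $\iota_{m_0}$ of
it. Then $Q$ is torsion-free over $\sP$, so $Q\subset Q\reg$. By projectivity,
$\iota_{m_0}$ lifts step by step to compatible morphisms
$\iota_m:Q\to\Delta_m^{\oplus r}$, for $m\ge m_0$. These induce an $\sA$-linear map
$$Q\reg/Q\longrightarrow\Pi^{\oplus r}.$$
It is injective, because its component at level $m_0$ is split injective.

The right-hand side in the theorem is $\Hom_\sA(M,Q\reg)$. Given
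$\psi:M\to Q\reg$, the image of $M$ in $Q\reg/Q$ is finitely generated over $\sP$,
hence killed by a power of $\delta$. By Proposition \ref{gap}, its $r$ projections
to $\Pi$ vanish. So $\psi(M)\subset Q$.
\end{proof}

\section{Monodromy and Hecke algebras}\label{sectionHecke}

\subsection{Regular connections}\label{deligne}

\subsubsection{}
By a \emph{connection} we mean an $\sA\reg$-module $N$ that is finitely generated
over $\sP\reg$. This is a $W$-equivariant algebraic vector bundle with flat
connection on $V\reg$ or, equivalently, a bundle with flat connection on
$V\reg/W$. It is \emph{regular} if its pull-back to every smooth curve has regular
singularities. The braid group $B_W=\pi_1(V\reg/W,v_0)$ acts on the fibre $\Mon(N)$
of $N$ at $v_0$: a path from $v_0$ to $wv_0$ acts by parallel transport followed by
$w^{-1}$.

The complement of $V\reg$ in $\mathbb{P}(V\oplus\BC)$ consists of the closures of
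the $H\in\CA$ and the hyperplane at infinity, which we denote by $\infty$. For each
$H\in\CA\cup\{\infty\}$, fix a point $p_H$ lying on $H$ and on none of the others.
Let $\Go_H$ be the ring of germs of holomorphic functions at $p_H$. As a local
equation of $H$ we take $z=\alpha_H$ if $H\in\CA$, and $z=1/x$ for a suitable
$x\in V^*$ if $H=\infty$. Put
$$N_H=\Go_H[z^{-1}]\otimes_{\sP\reg}N\ \supset N,$$
and let $L_H$ be the space of multivalued horizontal sections of $N$ on the
complement of $H$ in a small ball around $p_H$.

We use the following results of Deligne, \cite[II, \S\S 4--5]{De}, cf.\ also
\cite[\S\S 5.2--5.3]{HTT}.
\begin{itemize}
\item[(D1)] Subquotients and extensions of regular connections are regular.
\item[(D2)] The functor $\Mon$ is an equivalence from regular connections to
finite-dimensional $\BC B_W$-modules.
\item[(D3)] Let $N$ be regular, and let $R\in\End(L_H)$ be any operator such that
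$\exp(-2\pi\ii R)$ is the monodromy around $z=0$. Then the single-valued sections
$z^R\ell=\sum_{j\ge0}\frac{(\log z)^j}{j!}R^j\ell$, for $\ell\in L_H$, lie in
$N_H$, and $\varphi\otimes\ell\mapsto\varphi\, z^R\ell$ is an isomorphism
$\Go_H[z^{-1}]\otimes L_H\iso N_H$.
\end{itemize}
With the identification of (D3), we have
\begin{equation}\label{normalform}
\partial_\xi(\varphi\otimes\ell)=\partial_\xi\varphi\otimes\ell
+\frac{\partial_\xi z}{z}\,\varphi\otimes R\ell .
\end{equation}
Put $\Lambda^0_H=\Go_H\otimes L_H$. A \emph{lattice} in $N_H$ is an
$\Go_H$-submodule $\Lambda$ such that
$z^c\Lambda_H^0\subset\Lambda\subset z^{-c}\Lambda_H^0$ for some $c\ge0$.

\subsubsection{}
The next lemma is proved essentially as in \cite[Proposition 5.7]{GGOR}.

\begin{lemma}\label{regular}
For $M\in\CO$, the connection $M\reg$ is regular.
\end{lemma}

\begin{proof}
By \S\ref{induced} and (D1), we may assume $M=\Delta(E)$. By \eqref{dunkl}, the
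connection on $\sP\reg\otimes E$ is then
$d-\sum_H\frac{d\alpha_H}{\alpha_H}\otimes a_H$. On any curve, the forms
$d\alpha_H/\alpha_H$ have at most simple poles.
\end{proof}

\subsubsection{}
The Hecke algebra $\CH$ is the quotient of $\BC B_W$ by the relations
\begin{equation}\label{hecke}
\prod_{j\in\BZ/e_H\BZ}(T_H-q_{H,j})=0,\qquad
q_{H,j}=\exp\bigl(2\pi\ii\,(k_{H,j}+j/e_H)\bigr),
\end{equation}
for $H\in\CA$, cf.\ \cite[\S 4.C]{BrMaRou}. Here $T_H$ is a generator of the
monodromy around $H$. Up to a change of base point, it is the class of the arc
$t\mapsto p_H+\epsilon\exp(2\pi\ii t/e_H)v_H$, $0\le t\le1$, with $\epsilon$ small.
We write $\CH\mMod$ for the category of finite-dimensional $\CH$-modules.

\begin{rem}
In \cite[\S 5.2.5]{GGOR}, the root of unity in $q_{H,j}$ is printed with exponent
$-j$; this makes no difference if $e_H=2$. With the conventions fixed above, the
sign is dictated by rank one. For $E=\det^{-j}$, the horizontal section
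$z^{ek_j}\otimes1$ of $\Delta(E)\reg$ is $(z^e)^{k_j+j/e}$ times the invariant
section $z^{-j}\otimes1$. Our sign is also the one that matches the semi-simplicity
criterion in \cite[Proposition 5.9 and Remark 5.10]{GGOR}.
\end{rem}

\subsection{Dunkl operators near a hyperplane}\label{local}

\subsubsection{}
Fix a regular connection $N$ and $H\in\CA$. In \S\ref{local} we write $e$, $k_j$,
$q_j$, $L$, $\Lambda^0$ without the index $H$. Let $s\in W_H$ have determinant
$\exp(2\pi\ii/e)$. Let $T\in\GL(L)$ be analytic continuation along
$\log z\mapsto\log z+2\pi\ii/e$, followed by $s^{-1}$. Parallel transport
identifies $(L,T)$ with $(\Mon(N),T_H)$.

Choose any $R$ with $T=\exp(-2\pi\ii R/e)$. As $T^e$ is the monodromy around $z=0$,
we may use this $R$ in (D3). The operation defining $T$ sends $z^R\ell$ to
$z^R\exp(2\pi\ii R/e)T\ell=z^R\ell$, so the sections $z^R\ell$ are
$W_H$-invariant.

Using $V=H\oplus\BC v_H$, expand $u\in N_H$ as a Laurent series $\sum_m z^mu_m$,
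where the $u_m$ are germs of $L$-valued functions on $H$. The group $W_H$ acts on
the $m$-th term by $\det^{-m}$, so $a_H$ acts on it by $ek_m$. Define operators on
$N_H$ by
$$D_\xi=\partial_\xi+\alpha_H(\xi)\,z^{-1}a_H\qquad(\xi\in V).$$
By \eqref{normalform}, for $\xi\in H$ the operator $D_\xi$ just differentiates the
coefficients $u_m$, while
\begin{equation}\label{shift}
D_{v_H}\Bigl(\sum_m z^mu_m\Bigr)=\sum_m z^{m-1}R_mu_m,
\qquad\text{where } R_m=R+m+ek_m .
\end{equation}

\subsubsection{}
We call a lattice \emph{stable} if it is preserved by all the $D_\xi$.

\begin{prop}\label{lattice}
The following are equivalent:
\begin{itemize}
\item[(i)] $\prod_j(T-q_j)=0$;
\item[(ii)] $R_{-c}R_{-c+1}\cdots R_c=0$ for some $c\ge0$;
\item[(iii)] $N_H$ contains a stable lattice.
\end{itemize}
\end{prop}

\begin{proof}
The entire function $\exp(-2\pi\ii t/e)-q_j$ has simple zeros, at the points
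$t=-m-ek_m$ with $m\equiv j\bmod e$. So the product of these functions over $j$ has
the same zeros, with the same multiplicities, as the formal product
$\prod_{m\in\BZ}(t+m+ek_m)$. An entire function vanishes on $R$ if and only if it
is divisible by the minimal polynomial of $R$. Hence (i) and (ii) are equivalent.

Let $\Lambda$ be stable, with $z^c\Lambda^0\subset\Lambda\subset z^{-c}\Lambda^0$.
For $\ell\in L$, the element
$$D_{v_H}^{2c+1}(z^c\otimes\ell)=z^{-c-1}\otimes R_{-c}\cdots R_c\,\ell$$
lies in $z^{-c}\Lambda^0$, so it is zero. Thus (iii) implies (ii).

Assume (ii). Put $L_m=\ker(R_{-c}\cdots R_m)$ for $m\ge-c$, and $L_m=0$ for
$m<-c$. Since the $R_m$ commute, these subspaces increase with $m$. Moreover,
$L_m=L$ for $m\ge c$, and $R_mL_m\subset L_{m-1}$. Therefore the $u\in N_H$ such
that each $u_m$ takes values in $L_m$ form a lattice, which is stable by
\eqref{shift}.
\end{proof}

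\subsection{The image of localisation}

\begin{thm}\label{image}
A regular connection $N$ is isomorphic to $M\reg$ for some $M\in\CO$ if and only if
the action of $\BC B_W$ on $\Mon(N)$ factors through $\CH$.
\end{thm}

\begin{proof}
By Proposition \ref{lattice}, the second condition says that $N_H$ has a stable
lattice for each $H\in\CA$. For $u\in N$ and $\xi\in V$, formula \eqref{dunkl} reads
\begin{equation}\label{compare}
\xi u=D_\xi u+\sum_{H'\ne H}\frac{\alpha_{H'}(\xi)}{\alpha_{H'}}\,a_{H'}u
\qquad\text{in }N_H,
\end{equation}
and the $\alpha_{H'}$ occurring here are units of $\Go_H$.

Suppose $N=M\reg$. The $\Go_H$-span $\Lambda$ of the image of $M$ in $N_H$ is a
lattice, and $D_\xi$ maps the image of $M$ into $\Lambda$ by \eqref{compare}. For
$\varphi\in\Go_H$ and $w\in W_H$, the function $w(\varphi)-\varphi$ is divisible by
$z$, so $[D_\xi,\varphi]\in\Go_H\rtimes W_H$. Hence $\Lambda$ is stable.

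\smallskip
Conversely, given stable lattices $\Lambda_H\subset N_H$, put
$$M=\{u\in N\mid wu\in\Lambda_H\ \text{ for all }w\in W,\ H\in\CA\}.$$
This space is preserved by $W$ and $\sP$. By \eqref{compare} and the relation
$w\xi=w(\xi)w$, it is preserved by $V$, so it is an $\sA$-submodule. Any $u\in N$
is carried into $M$ by a power of $\delta$, so $M\reg=N$. It remains to show that
$M\in\CO$.

\emph{Finite generation.} Since $N$ is a finitely generated projective
$\sP\reg$-module, there are $\sP\reg$-linear forms
$\lambda_1,\ldots,\lambda_r:N\to\sP\reg$ whose kernels have zero intersection.
They extend to maps $N_H\to\Go_H[z^{-1}]$. Set $\Lambda_\infty=\Lambda^0_\infty$,
for any choice of $R$ at infinity, and choose $c$ such that
$$\lambda_i(\Lambda_H)\subset z^{-c}\Go_H\qquad
\text{for all $i$ and all }H\in\CA\cup\{\infty\}.$$
For $u\in M$, the function $\delta^c\lambda_i(u)\in\sP\reg$ has no pole along any
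$H\in\CA$, so it is a polynomial. Thus $M$ embeds in $\sP^{\oplus r}$, and is
finitely generated over $\sP$.

\emph{Local nilpotence.} We work at $p_\infty$, where $z=1/x$. Local coordinates
are given by $z$ and by functions $zx'$ with $x'\in V^*$, and
$$\partial_\xi z=-x(\xi)z^2,\qquad
\partial_\xi(zx')=z\bigl(x'(\xi)-x(\xi)\,zx'\bigr).$$
By \eqref{normalform}, $\partial_\xi$ maps $z^m\Lambda_\infty$ into
$z^{m+1}\Lambda_\infty$. So does $\alpha_H^{-1}$, since $z\alpha_H$ is a unit. Put
$$N^m=\{u\in N\mid wu\in z^m\Lambda_\infty\ \text{ for all }w\in W\}
\qquad(m\in\BZ).$$
These subspaces exhaust $N$, and $V\cdot N^m\subset N^{m+1}$ by \eqref{dunkl}. If
$u\in M\cap N^m$ and $m>c+c|\CA|$, then the polynomials $\delta^c\lambda_i(u)$
vanish along the hyperplane at infinity. They are therefore zero, and $u=0$. Hence
each vector of $M$ is killed by $\sS^{>m}$ for some $m$.
\end{proof}

\subsection{Main results}\label{main}
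The Knizhnik-Zamolodchikov functor is the exact functor on $\CO$ given by
$\kz(M)=\Mon(M\reg)$. The group $W$ and the parameters are arbitrary.

\begin{thm}\label{equivalence}
The functor $\kz$ takes values in $\CH\mMod$, and the resulting functor
$\CO/\CO\tor\to\CH\mMod$ is an equivalence.
\end{thm}

\begin{proof}
By Lemma \ref{regular}, Theorem \ref{image} and (D2), the essential image of $\kz$
is exactly $\CH\mMod$. The objects killed by $\kz$ are those of $\CO\tor$, so the
induced exact functor on $\CO/\CO\tor$ is faithful.

By (D2), a morphism $\kz(M)\to\kz(M')$ comes from a morphism
$\psi:M\reg\to M'\reg$. Let $M''\subset M'\reg$ be the sum of the images of $M$ and
$M'$. It is a quotient of $M\oplus M'$, hence lies in $\CO$. The map $M'\to M''$
has kernel and cokernel in $\CO\tor$. So $M\to M''\leftarrow M'$ is a morphism of
$\CO/\CO\tor$, and it localises to $\psi$. This proves fullness.
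\end{proof}

\begin{thm}[Double centralizer property]\label{double}
For $M\in\CO$ and $Q$ projective in $\CO$, the functor $\kz$ gives an isomorphism
$$\Hom_\CO(M,Q)\iso\Hom_\CH\bigl(\kz(M),\kz(Q)\bigr).$$
\end{thm}

\begin{proof}
Combine Theorem \ref{saturated} with Lemma \ref{regular} and (D2).
\end{proof}

We end with the other forms in which these theorems appear in \cite{GGOR}. By
Lemma \ref{progenerator}, the exact functor $\kz$, viewed as a functor to vector
spaces, is represented by a projective object $P_\kz$.

\begin{cor}\label{reformulation}
{\rm(i)} For any progenerator $X$ of $\CO$, there is an equivalence
$\CO\simeq\bigl(\End_\CH\kz(X)\bigr)^\opp\mMod$.

{\rm(ii)} If $\CH$ is finite-dimensional, in particular if $\dim\CH=|W|$, then the
action of $\CH$ on $\kz$ gives an isomorphism $\CH\iso(\End_\CO P_\kz)^\opp$.
\end{cor}

\begin{proof}
We have $\CO\simeq(\End_\CO X)^\opp\mMod$, so (i) follows from Theorem
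\ref{double}.

By Yoneda's lemma, $(\End_\CO P_\kz)^\opp$ is the algebra of endomorphisms of $\kz$
as a functor to vector spaces. Such an endomorphism commutes with the morphisms of
$\CO/\CO\tor$, since these are composed of morphisms of $\CO$ and their inverses.
By Theorem \ref{equivalence}, we thus obtain the algebra of endomorphisms of the
forgetful functor on $\CH\mMod$. This is $\CH$ when the regular module belongs to
$\CH\mMod$.
\end{proof}

\begin{thebibliography}{BrMaRou}

\bibitem[Be]{Be} Yu.~Berest, \emph{Huygens' principle and the bispectral problem},
in: The bispectral problem, CRM Proc. Lecture Notes 14, Amer. Math. Soc., 1998,
11--30.

\bibitem[BeEt]{BeEt} R.~Bezrukavnikov and P.~Etingof, \emph{Parabolic induction and
restriction functors for rational Cherednik algebras}, Selecta Math. \textbf{14}
(2009), 397--425.

\bibitem[BrMaRou]{BrMaRou} M.~Brou\'e, G.~Malle and R.~Rouquier, \emph{Complex
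reflection groups, braid groups, Hecke algebras}, J. Reine Angew. Math.
\textbf{500} (1998), 127--190.

\bibitem[De]{De} P.~Deligne, \emph{\'Equations diff\'erentielles \`a points
singuliers r\'eguliers}, Lecture Notes in Math. 163, Springer, 1970.

\bibitem[DuOp]{DuOp} C.~Dunkl and E.~Opdam, \emph{Dunkl operators for complex
reflection groups}, Proc. London Math. Soc. \textbf{86} (2003), 70--108.

\bibitem[Et1]{Et1} P.~Etingof, \emph{Cherednik and Hecke algebras of varieties with
a finite group action}, Mosc. Math. J. \textbf{17} (2017), 635--666;
arXiv:math/0406499.

\bibitem[Et2]{Et2} P.~Etingof, \emph{Proof of the Brou\'e-Malle-Rouquier conjecture
in characteristic zero (after I.~Losev and I.~Marin--G.~Pfeiffer)}, Arnold Math. J.
\textbf{3} (2017), 445--449.

\bibitem[EtGi]{EtGi} P.~Etingof and V.~Ginzburg, \emph{Symplectic reflection
algebras, Calogero-Moser space, and deformed Harish-Chandra homomorphism}, Invent.
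Math. \textbf{147} (2002), 243--348.

\bibitem[GGOR]{GGOR} V.~Ginzburg, N.~Guay, E.~Opdam and R.~Rouquier, \emph{On the
category $\CO$ for rational Cherednik algebras}, Invent. Math. \textbf{154} (2003),
617--651; arXiv:math/0212036.

\bibitem[HTT]{HTT} R.~Hotta, K.~Takeuchi and T.~Tanisaki, \emph{$D$-modules,
perverse sheaves, and representation theory}, Progress in Math. 236, Birkh\"auser,
2008.

\bibitem[Lo]{Lo} I.~Losev, \emph{Finite-dimensional quotients of Hecke algebras},
Algebra Number Theory \textbf{9} (2015), 493--502; arXiv:1407.6375.

\bibitem[Th]{Th} D.~Thompson, \emph{The image of the KZ functor for Cherednik
algebras of varieties with finite group actions}, arXiv:1601.01634.

\bibitem[Wi]{Wi} S.~Wilcox, \emph{Supports of representations of the rational
Cherednik algebra of type A}, arXiv:1012.2585.

\end{thebibliography}

\end{document}
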